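\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Class numbers of quadratic fields and superspecial curves of genus $2$ and $3$ over the prime field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karl and Morton expressed in class numbers the number of superspecial curves over $\F_p$ in two one-parameter families of genus $2$. We extend this to all curves of genus $2$ and $3$. For every prime $p\ge 11$ and every reduced automorphism group $G$, we give a formula for the number of superspecial curves with group $G$ that are defined over $\F_p$. The formulas involve the class numbers of $\Q(\sqrt{-dp})$, $d\in\{1,2,3,6\}$, and two generalized Bernoulli numbers. We also count the linear factors (mod $p$) of a third Jacobi polynomial, and obtain the type number of the principal genus of ternary quaternion hermitian lattices.
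\end{abstract}

\section{Introduction.}

This paper carries the class number formulas of Karl and Morton \cite{KM26} from two families of curves to all curves of genus $2$ and $3$. Throughout, $p\ge 11$ is a prime. A curve is superspecial if its Jacobian is isomorphic over $\overline\F_p$ to a product of supersingular elliptic curves. By \cite{IKO86}, the curves
$$C_\alpha:\ y^2=(x^3-1)(x^3-\alpha),\qquad C_\beta:\ y^2=x(x^2-1)(x^2-\beta)$$
are superspecial exactly at the roots of two Jacobi polynomials $g_p(x)$ and $h_p(x)$. Karl and Morton count the linear factors of these polynomials, and their irreducible factors $x^2+ax+1$, in terms of the class numbers $h(-dp)$ of the fields $\Q(\sqrt{-dp})$, $d=1,2,3$. Reciprocal parameters give the same curve, so their theorems count the superspecial curves over $\F_p$ in two of the seven strata cut out by automorphism groups in genus $2$.

We begin with a result of the same form in genus $3$. For $p\equiv 2$ (mod $3$) put $m=(p-2)/3$, $n=(p-5)/6$ and
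\begin{equation}
f_p(x)=\sum_{j=0}^n\binom mj\binom m{n-j}x^j\equiv P_n^{(1/6,1/3)}(1-2x)\pmod p.
\end{equation}

\begin{thm}\label{thm:A}
Let $p\equiv 2$ (mod $3$). The curve $C_\xi: y^3=(x^2-1)(x^2-\xi)$ is superspecial if and only if $f_p(\xi)=0$. The number of distinct linear factors of $f_p(x)$ over $\F_p$ is
$$N_1(f,p)=h(-2p)+\frac{h(-6p)}4-3,$$
and the number of its irreducible factors of the form $x^2+ax+1$ is
$$N_2(f,p)=\begin{cases}(h(-6p)-4)/8,&p\equiv1\ (\mathrm{mod}\ 4),\\ (h(-6p)-8)/8,&p\equiv3\ (\mathrm{mod}\ 4).\end{cases}$$
\end{thm}

Our main results treat every stratum. For a curve $C$ over $\overline\F_p$ let $G(C)$ be the automorphism group of its polarized Jacobian, modulo $\pm1$. This is $\Aut C$ for a plane quartic, and the reduced automorphism group for a hyperelliptic curve. Let $n_g$ be the number of $\overline\F_p$-isomorphism classes of superspecial curves of genus $g$ that have a model over $\F_p$, and let $n_g(G)$ count those with $G(C)=G$. Let $\Sigma_g$ be the corresponding number of principally polarized superspecial abelian varieties of dimension $g$.

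Put $h=h(-p)$, $c=h(-2p)$, $e=h(-6p)$ and $\chi=\left(\frac2p\right)$. Let $\delta_n=\frac12\left(1-\left(\frac{-n}p\right)\right)$, and let $\eta_n$ be $1$ if $p\equiv-1$ (mod $n$) and $0$ otherwise. Let $B_2$ and $B_3$ be the second and third generalized Bernoulli numbers for the characters of $\Q(\sqrt p)$ and $\Q(\sqrt{-p})$, respectively. Define
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}\hline
&p\equiv1\ (4)&p\equiv3\ (8)&p\equiv7\ (8)\\\hline
(a,b)&(h,0)&(3h,h)&(h,h)\\
d&(3+\chi)h(-3p)&h(-3p)&h(-3p)\\
\mu_2&h(4p-1)/48&h(8p-5)/24&h(p-1)/6\\
\mu_3&hB_3/288&77hB_3/144&2hB_3/9\\
\nu&(9-2\chi)B_2/96&B_2/96&B_2/96\\
\kappa&h^2p/8&h^2(20p-1)/8&h^2(p-1)\\\hline
\end{array}$$
$$s=\frac{a+b}2,\quad t=\frac{p-1}{12}+\frac{\delta_1}2+\frac{2\delta_3}3,\quad u=\frac{a+3b+c}4,\quad v=\delta_3s+\frac d4.$$
There are $t$ supersingular $j$-invariants, of which $s$ lie in $\F_p$. In this notation the formula of Ibukiyama and Katsura (\cite[Remark 3]{IK94}; see also \cite{Ib19}, \cite{Da26}) reads
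\begin{equation}\label{eq:IK}
\Sigma_2=\mu_2+\nu+\frac c8+\frac v3,\qquad\text{so that}\qquad n_2=\Sigma_2-\frac{s^2+t}2.
\end{equation}
We write $Z_n$ for the cyclic group of order $n$, $D_n$ for the dihedral group of order $2n$, and $V_4$ for the four-group.

\begin{thm}\label{thm:B}
In genus $2$ we have $n_2(S_4)=\delta_2$, $n_2(D_6)=\delta_3$, $n_2(Z_5)=\eta_5$, and
\begin{align*}
n_2(V_4)&=u-\delta_1-\delta_2-\delta_3,\qquad n_2(S_3)=v-\delta_2-2\delta_3,\\
n_2(Z_2)&=\frac{a^2+3b^2}4+\frac{p-1}6-a-2b-v+\delta_1+\delta_2+\frac{7\delta_3}3.
\end{align*}
The number $n_2(1)$ is $n_2$ minus the sum of these six numbers.
\end{thm}

The formulas for $V_4$ and $S_3$ are the theorems of \cite{KM26} in invariant form, and we use them as input. The three exceptional curves are treated in \cite{IKO86}.

\begin{thm}\label{thm:C}
In genus $3$ we have
\begin{align*}
\Sigma_3&=\mu_3+(s+3b)\nu+\frac{(s+a)c}8+\frac{sv+(4-2\delta_3)s^2}3,\\
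n_3&=\Sigma_3-sn_2-\frac{s(s^2+3t+2)}6.
\end{align*}
The number of bielliptic curves among the $n_3$ curves is
$$n_3^{\rm bi}=\kappa+3b\nu+\frac{ac}8-\frac{(a+4b)(a^2+3b^2)}4+b.$$
\end{thm}

Let $H_g$ and $T_g$ be the class number and the type number of the principal genus of quaternion hermitian lattices of rank $g$ and discriminant $p$. Then $\Sigma_g=2T_g-H_g$ by \cite{IK94}, and $H_3$ was computed by Hashimoto \cite{Ha83}.

\begin{cor}
The type number is $T_3=(H_3+\Sigma_3)/2$, with $\Sigma_3$ as in Theorem \ref{thm:C}.
\end{cor}

There are eighteen possibilities for $G(C)$ in genus $3$ (\cite{LR12}, \cite{LRRS14}), if we write $Z_2'$ and $V_4'$ for the groups of the hyperelliptic curves with $\Aut C=Z_4$ and $Z_2\times Z_4$. The group $G_{16}$, of order $16$, belongs to the general curve $y^4=x(x-1)(x-\lambda)$.

\begin{thm}\label{thm:D}
The numbers $n_3(G)$ are as follows.
$$\renewcommand{\arraystretch}{1.3}
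\begin{array}{|l|l|}\hline
G&n_3(G)\\\hline
G_{168}\ \ (x^3y+y^3z+z^3x=0)&\delta_7\\
G_{96}\ \ (y^4=x^4-1)&\delta_1\\
G_{48}\ \ (y^3=x^4-1)&\delta_1\delta_3\\
D_8\ \ (y^2=x^8-1)&\delta_1\delta_2\\
D_6\ \ (y^2=x^7-x)&\delta_1\\
Z_9\ \ (y^3=x^4-x)&\eta_9\\
Z_7\ \ (y^2=x^7-1)&\eta_7\\
S_4&3b-\delta_1\\
G_{16}&\delta_1(s-1-\delta_3)\\
V_4'&\delta_1(u-2-\delta_2)\\
Z_6&\delta_3\left(\frac{2c+e}4-2-\delta_1\right)\\
D_4&\frac{(3b-2\delta_1)(a+3b)+ac}4-3b+\delta_1-\delta_1\delta_2-\delta_7\\
S_3&(4-2\delta_3)s^2-s-3b-\delta_1-\delta_7\\
Z_3&\delta_3\left(\frac{p+7}3-v-\frac{2c+e}4\right)-\eta_9\\
Z_2'&\delta_1\left(\frac{p+5}2-s-u-a-\frac c2\right)\\
V_4&\frac b8(3a^2+9b^2-12a-36b+3p+17)-\frac{\delta_1a}4\\\hline
\end{array}$$
The number $n_3(Z_2)$ is $n_3^{\rm bi}$ minus the sum of the entries for the groups of even order other than $Z_2'$. Finally,
$$n_3(1)=n_3-n_3^{\rm bi}-n_3(Z_2')-n_3(Z_3)-n_3(Z_7)-n_3(Z_9).$$
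\end{thm}

Every superspecial curve has a model over $\F_{p^2}$, so the same formulas hold over $\F_{p^r}$ for odd $r$. For even $r$ one has the counts over $\overline\F_p$ of \cite{IKO86} and Brock \cite{Br93}. We do not separate hyperelliptic curves from plane quartics having the same group $G(C)$.

The closest work over $\F_p$, besides \cite{KM26}, concerns genus $2$. Ando \cite{An24} and Ando and Harashita \cite{AH26} count parameters in other models of the same two families. Dang \cite{Da26} finds the masses of genus $2$ curves according to the action of Frobenius on the Weierstrass points. The masses for $\pi^2=-p$ and $\pi^2=p$, where $\pi$ is the Frobenius endomorphism, were studied by Ibukiyama \cite{Ib93}, who also considers dimension $3$, and by Xue and Yu \cite{XY20}. The idea of sorting varieties by the automorphism $\pi^2/p$ comes from \cite{IK94} and \cite{Da26}. The curves $C_\xi$ were studied over $\overline\F_p$, by means of hypergeometric series, in \cite{OKH21}. To our knowledge the counts in Theorems \ref{thm:A} and \ref{thm:C}, and those for the strata of positive dimension in Theorem \ref{thm:D}, are new.

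Section 2 sets up the counting, and Section 3 deals with genus $2$. In Section 4 we compute $\Sigma_3$. Section 5 uses Gaussian and Eisenstein lattices to treat Picard curves and the groups $Z_2'$ and $V_4'$, and proves Theorem \ref{thm:A}. The remaining counts are made in Section 6.

\section{Frobenius and automorphisms.}

A \emph{variety} will be a principally polarized superspecial abelian variety of dimension $g\le3$. Its automorphisms are required to respect the polarization. Over $\overline\F_p$ every variety is uniquely a product of Jacobians \cite{OU73}. Isogenies of degree prime to $p$ preserve the property of being superspecial.

Let $\X$ be a class of varieties with additional data. Call $X\in\X$ \emph{rational} if $X^{(p)}\cong X$ over $\overline\F_p$, and let $r(\X)$ be the number of rational isomorphism classes. The \emph{mass} of a class of objects is $\sum1/|\Aut X|$, summed over isomorphism classes. For objects over $\F_p$, both isomorphisms and automorphisms are taken over $\F_p$. The following lemma is standard.

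\begin{lem}\label{lem:mass}
(a) The number $r(\X)$ is the mass of the objects of $\X$ over $\F_p$.

(b) If a finite group $W$ acts on a finite set and commutes with a permutation $F$, the number of $F$-stable orbits is $|W|^{-1}\sum_{w}\#\{x:Fx=wx\}$.
\end{lem}

\begin{proof}
The models of a rational $X$ are the orbits of $\Aut X$ on the $|\Aut X|$ isomorphisms $X^{(p)}\to X$, and the stabilizers are their automorphism groups. So the models have total mass $1$. In (b), each stable orbit contributes $|W|$ to the sum.
\end{proof}

By Deuring's theory, the supersingular elliptic curves over $\F_p$ on which $\pi$ fixes $E[2]$ have mass $b/2$. On the others $\pi$ acts as a transposition of $E[2]-\{0\}$, and they have mass $a/2$. A triple $(E,Q,P)$, with $Q,P$ a basis of $E[2]$, is isomorphic to $y^2=(x^2-1)(x-z)$ with $Q=(z,0)$, $P=(1,0)$, for a unique $z$. Replacing $P$ by $P+Q$ changes $z$ to $-z$. The set $\mathcal S$ of supersingular values of $z$ lies in $\F_{p^2}$, has $(p-1)/2$ elements (see \cite{BM04}), and contains $0$ exactly when $\delta_1=1$. Lemma \ref{lem:mass} gives
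\begin{equation}\label{eq:ell}
\#\{z\in\mathcal S:z^p=z\}=3b,\quad\#\{z\in\mathcal S:z^p=-z\}=a,\quad r\{(E,Q)\}=\frac{a+3b}2.
\end{equation}

The \emph{type} $\Phi$ of an automorphism is the list of its eigenvalues on the tangent space. Since $p>2g+1$, automorphism groups have order prime to $p$ and act faithfully on this space. For $g=2$ or $3$, a \emph{rotation} of order $n>1$ is an automorphism of type $(\zeta,\zeta^{-1})$ or $(1,\zeta,\zeta^{-1})$, where $\zeta$ has order $n$. Its characteristic polynomial has integer coefficients, so $n\in\{2,3,4,6\}$. For $g=3$ a rotation of order $2$ is called a \emph{half-turn}.

Let $\gamma$ be a rotation with $g=3$. Let $E_\gamma$ be the elliptic curve $\ker(\gamma-1)^0$, and $B$ the complementary surface. Then $E_\gamma\cap B=E_\gamma[m]$, where $m$ is the degree of the line bundle polarizing $E_\gamma$. This group is killed by the value at $1$ of the $n$-th cyclotomic polynomial. We call $\gamma$ \emph{split} if $m=1$, that is, if $E_\gamma$ is a factor of the polarized variety. Otherwise $m=2,3,2$ for $n=2,3,4$. A rotation of order $6$ is always split.

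\begin{lem}\label{lem:eps}
(a) The type of an automorphism of a variety satisfies $\Phi^p=\Phi^{-1}$. Conversely, a principally polarized abelian variety is superspecial if it has an automorphism for which $\Phi^p=\Phi^{-1}$ and $\Phi\cup\Phi^{-1}$ consists of $2g$ distinct values.

(b) For a variety over $\F_p$, the map $\epsilon=-\pi^2/p$ is the identity or a rotation.
\end{lem}

\begin{proof}
Let $M$ be the Dieudonn\'e module. Being superspecial means that $FM=VM$. The map $F$ is a $p$-linear bijection $M/VM\to FM/pM$, and the polarization makes $VM/pM$ dual to $M/VM$. This proves (a), since for distinct eigenvalues a stable subspace is determined by its eigenvalues.

In (b), $\pi^2$ and $p$ have the same kernel, so $\epsilon$ is an automorphism. It is defined over $\F_p$, so $\Phi=\Phi^p=\Phi^{-1}$. Hence its characteristic polynomial is the square of a product of cyclotomic polynomials of total degree $g$. On $\ker(\epsilon+1)^0$ we have $\pi^2=p$. The Weil polynomial $(x^2-p)^k$ of this subvariety has positive constant term, so its dimension $k$ is even.
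\end{proof}

We read the following facts off the lists in \cite{LR12} and \cite{LRRS14}, for $g=3$.
\begin{enumerate}[(G1)]
\item An involution in $G(C)$ is the image of a half-turn or of an automorphism of type $(i,i,-i)$. The second kind occurs exactly for $Z_2',V_4',D_6,D_8$. The curve is bielliptic exactly when there is a half-turn.
\item Subgroups of order $3$ form at most one conjugacy class. They are generated by rotations for $S_3,S_4,D_6,G_{96},G_{168}$, and by automorphisms of type $(\omega,\omega,\omega^2)$, with $\omega$ of order $3$, for $Z_3,Z_6,Z_9,G_{48}$.
\item Rotations of order $4$ occur for $D_4,S_4,D_8,G_{168},G_{48}$ (one conjugacy class), $G_{96}$ (two classes) and $G_{16}$ (three classes). Every rotation of order $3$ or $4$ is inverted by a half-turn.
\end{enumerate}

For $n=3,4$, let $\X_n^g$ be the class of pairs $(A,\gamma)$, where $\dim A=g$ and $\gamma$ is a rotation of order $n$, nonsplit if $g=3$. We record the pairs in which $A$ is not a Jacobian.

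For $g=2$ they are $(\omega,\omega^{-1})$ on the square of the curve with $j=0$, $(i,-i)$ on the square of the curve with $j=1728$, and $(x,y)\mapsto(-y,x)$ on any $E^2$.

For $g=3$ they are the cyclic permutations on $E^3$. Indeed, suppose that $\gamma$ preserves an elliptic factor other than $E_\gamma$. On the complementary surface $\gamma$ has type $(1,\zeta)$, and $1-\zeta$ has degree at most $3$ on an elliptic curve. So its kernel cannot contain $E_\gamma[m]$ with $m>1$, and $\gamma$ is split.

In every case there is an involution $\rho$ with $\rho\gamma\rho=\gamma^{-1}$, which is a half-turn if $g=3$. This is clear for products, and follows from (G3) for Jacobians of dimension $3$. In genus $2$ the curve is $C_\alpha$ or $C_\beta$, and $\rho$ lifts $x\mapsto\alpha^{1/3}/x$ or $x\mapsto\beta^{1/2}/x$. In particular $(A,\gamma)\cong(A,\gamma^{-1})$. Let $\mathcal Y^g$ be the class of triples $(A,\gamma,\rho)$ with $n=4$.

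\begin{lem}\label{lem:rot}
(a) The varieties $A$ over $\F_p$ for which $(A,\epsilon)$ or $(A,-\epsilon)$ lies in $\X_3^g$ have mass $\frac13r(\X_3^g)$.

(b) Those for which $(A,\epsilon)\in\X_4^g$ have mass $\frac12r(\X_4^g)-\frac14r(\mathcal Y^g)$.
\end{lem}

\begin{proof}
Consider the automorphisms of determinant $1$ on the tangent space that commute with $\gamma$, and are trivial on $E_\gamma$ if $g=3$. They form a cyclic group of rotations containing $\gamma$. This group is $\langle\gamma\rangle$, except that it is $\pm\langle\gamma\rangle$ for $g=2$, $n=3$. It contains the product of any two choices of $\rho$. If $(A,\gamma)$ is defined over $\F_p$, it also contains $\epsilon$.

The twist $\pi\mapsto\gamma\pi$ permutes the pairs over $\F_p$, preserves mass, and multiplies $\epsilon$ by $\gamma^2$. For $n=3$ this proves (a).

For $n=4$, Frobenius acts on the four choices of $\rho$ by $\rho\mapsto\gamma^j\rho$, so $\epsilon\rho\epsilon^{-1}=\gamma^{2j}\rho$. Thus $j$ is odd exactly when $\epsilon=\gamma^{\pm1}$, and these pairs have twice the mass to be computed. The pairs with $j=0$ have mass $\frac14r(\mathcal Y^g)$. So do those with $j=2$, because the twist changes $j$ by $2$. The total is $r(\X_4^g)$, which gives (b).
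\end{proof}

\section{Curves of genus $2$.}

The polynomials $h_p$ and $g_p$ are reciprocal, and $-1$ is a root when $\delta_2=1$ and $\delta_3=1$, respectively. So the number of Frobenius-stable pairs $\{x,1/x\}$ of roots is $\frac12(N_1+\delta)+N_2$, where $N_1,N_2$ count the linear factors and the irreducible factors $x^2+ax+1$, and $\delta=\delta_2$ or $\delta_3$. Substituting \cite[Cor. 1, Thms. 2, 3, 15]{KM26} gives the following.

\begin{prop}[Karl and Morton]\label{prop:KM}
There are $u-\delta_1$ Frobenius-stable pairs $\{\beta,1/\beta\}$ of roots of $h_p$, and $v-\delta_3$ such pairs of roots of $g_p$. If $p\equiv3$ (mod $4$), then $h_p$ has $a+c/2-2$ roots in $\F_p$.
\end{prop}

These pairs classify the Jacobians in $\X_4^2$ and $\X_3^2$. Adding the products listed above, we get
\begin{equation}\label{eq:X2}
r(\X_4^2)=u+s,\qquad r(\X_3^2)=v.
\end{equation}

A surface with an involution $\rho$ of type $(1,-1)$ is either the product of the curves $E=\ker(\rho-1)^0$ and $E'=\ker(\rho+1)^0$, or the quotient of $E\times E'$ by the graph of an isomorphism $\phi:E[2]\to E'[2]$. The quotient is a Jacobian unless $\phi$ is induced by an isomorphism $E\to E'$ \cite{HLP00}.

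For a triple in $\mathcal Y^2$, the map $\gamma$ identifies $E'$ with $E$, and preserves the graph exactly when $\phi^2=1$. The product case and the case $\phi=1$ each give $s$ rational classes. A transposition $\phi$ is determined by its fixed point. Hence $r(\mathcal Y^2)=2s+(a+3b)/2$, and exactly $(a+3b)/2-\delta_1$ of the rational triples are Jacobians. Now Lemma \ref{lem:rot} and \eqref{eq:X2} give the following masses, which are also found in \cite{Da26}.

\begin{prop}\label{prop:g2}
The surfaces over $\F_p$ with $\epsilon$ of order $4$ have mass $c/8$. Those with $\epsilon$ of order $3$ or $6$ have total mass $v/3$.
\end{prop}

\noindent{\it Proof of Theorem \ref{thm:B}.} The curves $y^2=x^5-x$, $y^2=x^6-1$ and $y^2=x^5-1$ have the groups $S_4$, $D_6$ and $Z_5$. They are superspecial when $\delta_2$, $\delta_3$ and $\eta_5$, respectively, equal $1$ \cite{IKO86}. Rotations of order $4$ occur for $V_4,D_6,S_4$, and rotations of order $3$ for $S_3,D_6,S_4$, with one conjugacy class in each case. So Proposition \ref{prop:KM} gives $n_2(V_4)$ and $n_2(S_3)$.

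Now consider the pairs $(C,\pm\rho)$, with $\rho$ an involution of type $(1,-1)$. They correspond to pairs of distinct supersingular Legendre parameters, modulo interchange and the diagonal action of the anharmonic group. For $\tau$ in this group, the number $m_\tau$ of parameters with $\lambda^p=\tau\lambda$ is $3b$, $a$ or $0$, according as $\tau$ has order $1$, $2$ or $3$. The number $m'_\tau$ with $\tau^2\lambda=\lambda$ is $(p-1)/2$ in the first two cases and $2\delta_3$ in the third. By Lemma \ref{lem:mass}(b), the number of rational pairs is
$$\frac1{12}\sum_\tau\big((m_\tau^2-m_\tau)+(m'_\tau-m_\tau)\big)=\frac{a^2+3b^2}4-s+\frac{p-1}6+\frac{\delta_3}3.$$
A curve with group $Z_2$ or $S_3$ gives one pair. For $V_4,D_6,S_4$, the centralizer of $\pm\rho$ in $G(C)$ contains exactly one conjugacy class of images of rotations of order $4$. So these pairs correspond to the Jacobians in $\mathcal Y^2$. Subtracting $n_2(S_3)$ and $(a+3b)/2-\delta_1$ gives $n_2(Z_2)$. \hfill$\square$

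\section{Masses in dimension $3$.}

Let $A'$ be a surface over $\F_p$, with Weil pairing $\psi$ on $T=T_2A'$. Represent an $\F_p$-rational point of order $2$ by $x\in T$. Call the point \emph{even} or \emph{odd} according as $\psi(x,\pi x)\equiv0$ or $2$ (mod $4$); this does not depend on the choice of $x$. Define the weight
$$w(A')=b\cdot\#\{\text{even points}\}+a\cdot\#\{\text{odd points}\}.$$

\begin{lem}\label{lem:half}
The pairs $(A,\sigma)$ over $\F_p$, with $\sigma$ a nonsplit half-turn and $\epsilon$ of order $n$, have mass $\sum w(A')/|\Aut A'|$. The sum is over the surfaces $A'$ over $\F_p$ with $\epsilon$ of order $n$.
\end{lem}

\begin{proof}
Such a pair is equivalent to a triple $(E,B,\phi)$, where $B$ is a superspecial abelian surface with a polarization whose kernel $K$ has order $4$, and $\phi:E[2]\to K$ is an isomorphism. Here $E=E_\sigma$, and $A$ is the quotient of $E\times B$ by the graph of $\phi$. On $E$ we have $\epsilon=1$.

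Fix $B$. If $\pi$ is trivial on $K$, the pairs $(E,\phi)$ have mass $6\cdot b/2$, and $K$ has three rational points of order $2$. If $\pi$ is a transposition, they have mass $2\cdot a/2$, and there is one such point. Otherwise there are no pairs and no such points. So we may count pairs $(B,P)$, with $P\in K(\F_p)$ of order $2$, using the weight $b$ or $a$.

The pair $(B,P)$ is equivalent to the principally polarized surface $A'=B/\langle P\rangle$, together with the point generating $K/\langle P\rangle$. If $x\in T$ represents this point, then
$$T_2B=\{y\in T:\psi(x,y)\in2\Z_2\},\qquad K=(T+\Z_2\tfrac x2)/T_2B.$$
Thus $\pi$ is trivial on $K$ exactly when $(\pi x-x)/2\in T_2B$, that is, when the point is even.
\end{proof}

\begin{prop}\label{prop:one}
The varieties of dimension $g=2,3$ over $\F_p$ with $\epsilon=1$ have mass $\mu_g$. For $g=2$, the sum of $w(A')/|\Aut A'|$ over them is $\kappa$.
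\end{prop}

To prove this, let $R=\Z[\pi]$, with $\pi=\sqrt{-p}$, and let $\OO$ be the maximal order of $\Q(\pi)$. Fix $E/\F_p$ with endomorphism ring $R$. The functor $A\mapsto L=\Hom(E,A)$ is an equivalence between abelian varieties over $\F_p$ with $\pi^2=-p$, all of which are superspecial, and $R$-lattices \cite{JKP18}. Principal polarizations correspond to positive definite $R$-valued hermitian forms $(x,y)$ for which $L$ is self-dual (see also \cite{LXY26}). On $T_2A\cong L\otimes\Z_2$ the Weil pairing is a unit times $\operatorname{Tr}((x,y)/2\pi)$. So $\psi(x,\pi x)$ is a unit times $(x,x)$.

\subsection{Primes $p\equiv1$ mod $4$.}

Here $R=\OO$, and we quote the mass formula of Hashimoto and Koseki \cite{HK89}. The positive definite unimodular lattices of rank $3$ have total mass $hB_3/288$. In rank $2$, those in which some $(x,x)$ is odd form two genera, of masses $h(p\pm1)/32$. The others form one genus, of mass $h(p-1)/48$. This gives $\mu_2$ and $\mu_3$.

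The rational points of order $2$ on a surface are represented by $(1+\pi)x$, for the three nonzero classes $x\in T/(1+\pi)T$. The norm of $(1+\pi)x$ is $(1+p)(x,x)$, and $(x,x)$ mod $2$ is a linear function of $x$. So there are two odd points on the lattices in the first two genera, and none on the others. Since $b=0$, the weighted mass is $2h\cdot hp/16=\kappa$.

\subsection{Primes $p\equiv3$ mod $4$.}

For $0\le j\le g$, the positive definite integral hermitian $\OO$-lattices $N$ of rank $g$ with $N^\vee/N\cong(\OO/2)^j$ have mass
\begin{equation}\label{eq:vertex}
\frac{h(p-\chi^j)}{48}\,q_j\quad(g=2),\qquad\frac{hB_3}{288}\,q_j\quad(g=3),
\end{equation}
where $q_0=q_g=1$, and $q_j=(2^g-\chi^g)/(2-\chi)$ otherwise. For $j=0$ this is in \cite{HK89}. In general it is the mass formula with the local densities of \cite{GY00}. The factor $q_j$ at the unramified prime $2$ is the odd part of $[U_g:U_j\times U_{g-j}]$, where $U_j$ is the unitary group of rank $j$ over $\OO/2$. The factor at $p$ is that of a unimodular form of determinant $2^j$.

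Given $L$, put $M=\OO L$ and $N=\{x\in L:\frac{1+\pi}2x\in L\}$. Then $N$ is the largest $\OO$-lattice in $L$, and $M$ is its dual for the form $\frac12(x,y)$. Multiplication by $\frac{1+\pi}2$ is a bijection $L/N\to M/L$. Hence $M/N$ is free over $\OO/2$, say of rank $j$, and is nondegenerate for $(x,y)$ mod $2$. The subgroup $L/N$ is the $\F_2$-span of a basis whose Gram matrix has entries in $\F_2$. Conversely, since $R=\Z+2\OO$, every such span in $N^\vee/N$ defines a self-dual $R$-lattice with the given $N$.

For $j=0,1,2,3$ there are $1,1,4,28$ invertible symmetric matrices of size $j$ over $\F_2$. Multiplying by $|U_j|/|GL_j(\F_2)|$, we find that the number of lattices $L$ for each $N$ is
$$1,1,4,28\quad(\chi=1),\qquad1,3,12,108\quad(\chi=-1).$$
For $g=3$, \eqref{eq:vertex} now gives $hB_3/288$ times $1+7+28+28=64$ or $1+9+36+108=154$. This is $\mu_3$. For $g=2$ the masses for $j=0,1,2$ are
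\begin{equation}\label{eq:three}
\frac{h(p-1)}{48},\qquad\frac{h(p-\chi)}{16},\qquad\frac{(2-\chi)h(p-1)}{12},
\end{equation}
and their sum is $\mu_2$.

The rational $2$-torsion of the surface is $N/2L$. This group maps onto the nondegenerate hermitian space $N/2M$, of rank $2-j$, with kernel of order $2^j$. A point is odd when its image has norm $1$ for $\frac12(x,y)$. So for $j=0,1,2$ the numbers of even and odd points are $(9,6)$, $(3+2\chi,4-2\chi)$ and $(3,0)$. The weights are $15h,7h,3h$ if $\chi=1$, and $27h,19h,3h$ if $\chi=-1$. Combining these with \eqref{eq:three} gives $\kappa$, and proves Proposition \ref{prop:one}.

\subsection{The case $\epsilon\ne1$.}

By \eqref{eq:IK} and Propositions \ref{prop:g2} and \ref{prop:one}, the surfaces with $\epsilon=-1$ have mass $\nu$.

\begin{prop}\label{prop:half}
For $n=1,2,4,3,6$, the mass in Lemma \ref{lem:half} is $\kappa$, $3b\nu$, $ac/8$, $0$, $0$, respectively.
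\end{prop}

\begin{proof}
The case $n=1$ is Proposition \ref{prop:one}. If $n=3$ or $6$, then $\pi^2=\epsilon$ has no nonzero fixed point on $A'[2]$.

If $n=2$, then $\pi$ is self-adjoint. So $\psi(x,\pi x)=0$, and all points are even. When $b\ne0$ we have $p\equiv3$ (mod $4$), and $T$ is free over the discrete valuation ring $\Z_2[\sqrt p]$. Then there are three points. In either case $w(A')=3b$.

If $n=4$, then $\pi^4=-p^2$, and $\pi-1$ satisfies an Eisenstein polynomial at $2$. So $T$ has a basis $x,\pi x,\pi^2x,\pi^3x$. There is one rational point of order $2$, represented by $z=(1+\pi)y$ with $y=(1+\epsilon)x$. Put $u_j=\psi(x,\pi^jx)$. Modulo $2$ we have $u_3\equiv u_1$, and the Pfaffian of $\psi$ is $u_1^2+u_2^2+u_1u_3\equiv u_2$. Hence $u_2$ is odd. Since $1+\epsilon$ multiplies $\psi$ by $2$ and commutes with $\pi$,
$$\psi(z,\pi z)=(1+p)\psi(y,\pi y)+\psi(y,\pi^2y)=2(1+p)u_1+2u_2\equiv2\pmod4.$$
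Thus $w(A')=a$, and Proposition \ref{prop:g2} applies.
\end{proof}

\begin{prop}\label{prop:S3}
We have $r(\X_3^3)=(4-2\delta_3)s^2$.
\end{prop}

\begin{proof}
Let $(A,\gamma)\in\X_3^3$. The half-turn $\rho$ is unique up to conjugation by $\langle\gamma\rangle$. The group $S_3=\langle\gamma,-\rho\rangle$ acts trivially on $E=E_\gamma$, and therefore on $E[3]=E\cap B=B[1-\gamma]$.

Put $E'=E_\rho\subset B$, and let $\mathsf A_2$ be the root lattice with Weyl group $S_3$. There is an equivariant map $E'\otimes\mathsf A_2\to B$, which is the inclusion on the root negated by $-\rho$. It is an isomorphism away from $3$, because there the group ring acts through a full matrix ring. The module $T_3B$ is a sum of copies of $\mathsf A_2\otimes\Z_3$ and its dual. The dual would contribute the sign character to $B[1-\gamma]$, so it does not occur. Hence the map is an isomorphism.

The polarization of $B$ is invariant and has degree $9$, so it is given by the Cartan matrix, with kernel $E'[3]$. Thus $(A,\gamma)$ is classified by the triple $(E,E',\phi)$, where $\phi:E[3]\to E'[3]$ is the gluing map. This may be any isomorphism with the prescribed effect on Weil pairings.

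Over $\F_p$, Frobenius acts on both groups with the separable characteristic polynomial $x^2+p$. Its centralizer is $\F_9^\times$ if $\delta_3=0$, and $\F_3^\times\times\F_3^\times$ if $\delta_3=1$. Half of its elements have a given determinant. So the triples over $\F_p$ have mass $(4-2\delta_3)s^2$.
\end{proof}

We can now compute $\Sigma_3$, using Lemmas \ref{lem:mass} and \ref{lem:eps}. The threefolds with $\epsilon=1$ have mass $\mu_3$. Those with $\epsilon$ a split rotation have mass $s(\Sigma_2-\mu_2)$. Taking $\sigma=\epsilon$ or $\epsilon^2$ in Proposition \ref{prop:half}, we get $3b\nu$ and $ac/8$ for nonsplit $\epsilon$ of order $2$ and $4$. For nonsplit $\epsilon$ of order $3$, Lemma \ref{lem:rot} and Proposition \ref{prop:S3} give $(4-2\delta_3)s^2/3$. The sum is the formula for $\Sigma_3$ in Theorem \ref{thm:C}.

To obtain $n_3$, subtract the $sn_2$ rational products of an elliptic curve and a Jacobian surface, and the $(s^3+3st+2s)/6$ rational products of three elliptic curves. The number $n_3^{\rm bi}$ is found in Section 6.

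\section{The third polynomial and hermitian lattices.}

In this section $\zeta=i$ or $\omega$, and $\OO=\Z[\zeta]$. We consider pairs $(A,\theta)$, where $\theta$ has type $(\zeta,\dots,\zeta,\zeta^{-1})$. By Lemma \ref{lem:eps}, such pairs exist for $g=3$ only if $p$ is inert in $\OO$, which we now assume. Let $E_0/\F_p$ be an elliptic curve with complex multiplication by $\OO$.

Lattices are positive definite, integral and hermitian over $\OO$. We write $\langle m_1,m_2,\dots\rangle$ for a diagonal lattice and $I_g=\langle1,\dots,1\rangle$. An \emph{anti-isometry} is an isomorphism from a lattice to its complex conjugate. The next lemma follows the description of special homomorphisms by Kudla and Rapoport \cite{KR14}.

\begin{lem}\label{lem:KR}
The functor $(A,\theta)\mapsto L=\Hom_\OO(E_0,A)$, with $(x,y)=y^\dagger x$, is an equivalence onto the lattices of rank $g$ and determinant $p$. The pair $(A,\langle\theta\rangle)$ is rational exactly when $L\cong\bar L$, and $A$ is a Jacobian exactly when $L$ is indecomposable.
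\end{lem}

\begin{proof}
For every prime $\ell$, $L\otimes\Z_\ell$ is the module of $\OO$-linear maps between the $\ell$-divisible groups. So $E_0\otimes_\OO L\to A$ is an isomorphism at $\ell\ne p$.

Put $X=E_0[p^\infty]$. The order $\OO_p\otimes\operatorname{End}X$ is hereditary, with two indecomposable lattices. Hence $A[p^\infty]\cong X^{g-1}\times X^{(p)}$ over $\OO$, and $\Hom_\OO(X,X^{(p)})$ is generated by Frobenius. The isogeny therefore has degree $p$, and $\det L=p$.

Conversely, $L$ defines a polarization of $E_0\otimes L$ with kernel $E_0[p]$. This group has a unique subgroup of order $p$, which is isotropic. The quotient is principally polarized, with $p$-divisible group $X^{g-1}\times X^{(p)}$. This is the inverse functor.

The map $x\mapsto x^{(p)}$ identifies $\bar L$ with the lattice of $(A^{(p)},(\theta^{(p)})^{-1})$, which gives the second assertion. Finally, $\theta$ preserves an elliptic factor of any product, unless $g=2$ and $\theta$ interchanges the factors. We use the last assertion only for $g=3$, where this cannot happen: a cyclic permutation would give $\theta$ the eigenvalue $1$.
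\end{proof}

The last assertion of the lemma is thus to be read with $g=3$. The only unimodular lattice of rank $g\le3$ is $I_g$, by Hermite's bound. So a decomposable ternary lattice of determinant $p$ is $\langle1\rangle\perp L'$, for a unique binary $L'$ of determinant $p$. By Lemma \ref{lem:KR} with $g=2$, and \eqref{eq:X2}, the number of such classes with $L\cong\bar L$ is $u+s$ for $\Z[i]$ and $v$ for $\Z[\omega]$.

As in Lemma \ref{lem:mass}, the number of self-conjugate classes is the mass of the pairs $(L,\tau)$, where $\tau$ is an anti-isometry. The isometry $\tau^2$ has determinant $1$ and rational characteristic polynomial. It is trivial on the $p$-part $\F_{p^2}$ of $L^\vee/L$, since there $\tau$ acts as $x\mapsto k\bar x$ with $k\bar k=1$.

\begin{prop}\label{prop:tern}
The number of classes of ternary lattices of determinant $p$ with $L\cong\bar L$ is $(p+1)/2$ for $\Z[i]$, and $(p+1)/3$ for $\Z[\omega]$.
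\end{prop}

\begin{proof}
We list values for $\Z[i]$ first and $\Z[\omega]$ second. The anti-isometries of $I_g$ are $x\mapsto S\bar x$ with $S$ monomial, and $\tau^2=1$ when $S$ is symmetric. So the proportion of involutions is $5/8$, $7/12$ for $I_2$, and $7/24$, $1/4$ for $I_3$. The isometry group of $\mathsf A_2\otimes\Z[i]$ is $\langle i\rangle\times S_3$, and its proportion is $2/3$.

\emph{The pairs with $\tau^2\ne1$.} The fixed lattice $L_1$ of $\tau^2$ has rank $1$, and $p$ divides its determinant. Let $L_2$ be its orthogonal complement. As for rotations, the glue group is killed by $1$, $2$ or $3$. So $L_1=\langle mp\rangle$ and $L_2^\vee/L_2\cong\OO/m$, with $m\le3$.

By reduction theory, $L_2$ is $\langle1,m\rangle$ or $\mathsf A_2\otimes\OO$. On $\langle1,2\rangle$ and $\langle1,3\rangle$ every anti-isometry preserves both summands, and so is an involution. The lattice $I_2\perp\langle p\rangle$ contributes $3/8$, $5/12$.

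A gluing of $\mathsf A_2\otimes\OO$ to $\langle3p\rangle$ is given by $k\in\OO/3$ with $2+pk\bar k\equiv0$ (mod $3$). For $\Z[\omega]$ there is none. For $\Z[i]$ there are four, permuted simply transitively by the units of $L_1$. So each isometry or anti-isometry of $L_2$ extends uniquely, and the contribution is $1/3$. The total mass with $\tau^2\ne1$ is $17/24$, $5/12$.

\emph{The pairs with $\tau^2=1$.} This part applies to every odd inert prime $p$. Let $\ell_0$ be the ramified prime of $\OO$. Multiply the form by $p$, and let $V$ be the ternary quadratic space fixed by $\tau$. Its determinant is $D=1$ or $\ell_0$, modulo squares. At $\ell\nmid2\ell_0$ the pair $(L,\tau)$ is determined by the fixed $\Z_\ell$-lattice, and for $\ell\nmid2\ell_0p$ this is determined by $D$.

At $p$ there are two possibilities for each $D$, according as the binary Jordan component is isotropic or not. In the first case $V_p$ is isotropic, and the stabilizer in $SO(V_p)=PGL_2(\Q_p)$ is the normalizer of an Iwahori subgroup. In the second case $V_p$ is anisotropic, and the stabilizer is all of $SO(V_p)$.

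At $\ell\mid2\ell_0$ we may prescribe any unimodular local pair whose fixed space has determinant $D$. These choices do not depend on $p$. By Hilbert reciprocity and the Hasse--Minkowski theorem, each choice belongs to exactly one genus of pairs. The space $V_p$ is isotropic exactly when the same choice belongs to a genus of globally unimodular pairs.

Now apply Eichler's mass formula \cite{Vo21} to $SO(V)$, which is the projective group of a definite quaternion algebra. The mass of the genus is $(p+1)/2$ or $(p-1)/2$, in the two cases, times a factor that depends only on the choice. In the first case this factor is the mass of the unimodular genus. Therefore the total mass is
\begin{equation}\label{eq:shape}
w_+\frac{p+1}2+w_-\frac{p-1}2,\qquad w_+=\frac7{24},\ \frac14,
\end{equation}
with $w_-$ independent of $p$.

We find $w_-$ from one prime. Each $L$ contains $p+1$ sublattices isometric to $\langle p,p,p\rangle$, and this lattice lies in $p^3+1$ lattices $L$; both numbers count isotropic lines over $\F_{p^2}$. So the lattices $L$ have mass $(p^2-p+1)/|\Aut I_3|$.

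For $\Z[i]$ and $p=3$ this is $7/384$. It is exhausted by $I_2\perp\langle3\rangle$ and $\langle1\rangle\perp(\mathsf A_2\otimes\OO)$, whose groups have orders $128$ and $96$. So \eqref{eq:shape} equals $5/8+2/3$, and $w_-=17/24$.

For $\Z[\omega]$ and $p=5$ the mass is $21/1296$. It is exhausted by $I_2\perp\langle5\rangle$ and $\langle1\rangle\perp\left(\begin{smallmatrix}2&1\\1&3\end{smallmatrix}\right)$, whose groups have orders $432$ and $72$. In the second lattice the vectors of norm $1$ and $2$ span two distinguished lines, so every anti-isometry is an involution. Thus \eqref{eq:shape} equals $7/12+1$, and $w_-=5/12$.

Adding the two parts proves the proposition.
\end{proof}

\subsection{Primes $p\equiv2$ mod $3$.}

The Jacobians in Lemma \ref{lem:KR}, for $g=3$ and $\zeta=\omega$, are those of the Picard curves $y^3=f(x)$, $\deg f=4$. By (G2) and Proposition \ref{prop:tern},
\begin{equation}\label{eq:pic}
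n_3(Z_3)+n_3(Z_6)+n_3(Z_9)+n_3(G_{48})=\delta_3\Big(\frac{p+1}3-v\Big).
\end{equation}

\noindent{\it Proof of Theorem \ref{thm:A}.} The differentials on $C_\xi$ are spanned by $dx/y$, $dx/y^2$ and $x\,dx/y^2$. The last comes from the quotient by $\sigma:x\mapsto-x$, which has $j=0$ and is supersingular. The Cartier operator kills $dx/y^2$ exactly when the coefficient of $x^{p-1}$ in $((x^2-1)(x^2-\xi))^m$ vanishes. This coefficient is $\pm f_p(\xi)$.

On the complementary surface, the Hodge filtration and the conjugate filtration are Lagrangian, and the two eigenplanes of $\theta$ in $H^1_{dR}$ are dual to each other. So the filtrations agree in one plane if and only if they agree in the other. This proves the first assertion. Note that $f_p(0)=\binom mn$ and $f_p(1)=\binom{2m}n$ are nonzero.

The pairs $\{\xi,1/\xi\}$ classify the Picard curves with a half-turn $\sigma$ commuting with $\theta$. Such a $\sigma$ corresponds to a line $\langle2\rangle\subset L$, whose complement $L'$ is binary of determinant $2p$. Conversely, $L'$ determines $L$ and the line, because the units of $\langle2\rangle$ permute the three gluings transitively. The lattice $L$ is decomposable exactly when $L'$ is $\langle1,2p\rangle$ or $\langle2,p\rangle$.

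Let $\tau$ be an anti-isometry of $L'$. Then $\tau^2$ has determinant $1$ and an eigenvalue $1$, so $\tau^2=1$. Let $\Lambda$ be the fixed $\Z$-lattice, and let $j$ be the multiplicity of the eigenvalue $-1$ of $\tau$ on the quadratic plane $W=L'/\sqrt{-3}L'$ over $\F_3$.

Away from $3$ we have $L'=\Lambda\otimes\OO$. At $3$, lifting an orthogonal eigenbasis of $W$ gives an orthogonal basis of $L'$ with $\tau x=\pm x$. So $\Lambda$ has determinant $2p\cdot3^j$, and has Jordan components of scales $1$ and $3$, with ranks $2-j$ and $j$. Every such $\Lambda$ determines a unique pair $(L',\tau)$.

For $j=0,2$ we obtain the binary forms of discriminant $-8p$, up to scale, and for $j=1$ those of discriminant $-24p$. The masses are $c/4$, $c/4$ and $e/4$. Removing the two decomposable lattices, we find that $f_p$ has
\begin{equation}\label{eq:Z6}
\frac{2c+e}4-2
\end{equation}
Frobenius-stable pairs of roots $\{\xi,1/\xi\}$.

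To choose $\xi$ from its pair is to choose one of the two pairs of branch points $\{P_1,P_2\}$, $\{P_3,P_4\}$, lying over $\pm1$ and $\pm\sqrt\xi$. We have $A[\sqrt{-3}]=E_0[\sqrt{-3}]\otimes L/\sqrt{-3}L$, and $W$ corresponds to the span of $P_1-P_2$ and $P_3-P_4$. The quadratic form on $A[\sqrt{-3}]$ is defined by the Weil pairing. So it is constant on the connected family of all Picard curves with ordered branch points, and is invariant under reordering. It follows that the two divisors are orthogonal, and have the same norm $n_0=\pm1$, independent of the curve. The plane $W$ has two lines of each norm. Hence choosing $\xi$ amounts to choosing a line of norm $n_0$ in $W$.

If $j=0$ or $2$, then $\tau$ preserves both of these lines. If $j=1$, it preserves them when its fixed line has norm $n_0$, and otherwise interchanges them. The norm of the fixed line is the genus character of $\Lambda$ at $3$, which takes each value on half of the classes. So the number of self-conjugate lattices $L'$ with a chosen line is $2(c/2+e/8)$.

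Of the two decomposable lattices, one has its coordinate axes as the lines of norm $n_0$, and gives two classes. For the other the lines are the diagonals, and there is one class. Thus $N_1(f,p)=c+e/4-3$.

The value $\xi=-1$ gives the curve with group $G_{48}$. It is a root exactly when the degree of the reciprocal polynomial $f_p$ is odd, as $f_p(-1)$ is, up to sign, the coefficient of $x^n$ in $(1-x^2)^m$. This means that $\delta_1=1$. So \eqref{eq:Z6} equals $\frac12(N_1+\delta_1)+N_2$, which gives $N_2(f,p)$. \hfill$\square$

\medskip\noindent{\bf Examples.} We have
\begin{align*}
f_{29}(x)&\equiv10(x+12)(x+17)(x^2+6x+1)\pmod{29},\\
f_{41}(x)&\equiv35(x+4)(x+26)(x+30)(x+31)(x^2+11x+1)\pmod{41},
\end{align*}
in agreement with $h(-58)=2$, $h(-82)=4$ and $h(-174)=h(-246)=12$.

\subsection{Primes $p\equiv3$ mod $4$.}

The Jacobians in Lemma \ref{lem:KR}, for $g=3$ and $\zeta=i$, correspond to the pairs $(C,\iota)$, where $\iota\in G(C)$ is an involution of the second kind in (G1). By Proposition \ref{prop:tern}, there are $(p+1)/2-u-s$ rational pairs.

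If $G(C)\ne Z_2'$, then $\iota$ lies in a four-group, which is unique up to conjugation by the centralizer of $\iota$. Taking this four-group to be $\{\pm x,\pm1/x\}$, with $\iota=1/x$, we get
$$C:\ y^2=(x^4-1)(x^4+qx^2+1),\qquad q\ne\pm2.$$
The pair $(C,\iota)$ is classified by $q$, and the curve with its four-group by $\pm q$. The two quotients by lifts of $x\mapsto-x$ are
$$y^2=(X^2-1)(X^2+qX+1),\qquad y^2=X(X^2-1)(X^2+qX+1).$$
The first has $j=1728$. The substitution $X\mapsto(X-1)/(X+1)$ shows that the second is $C_\beta$, with $\beta=(q+2)/(q-2)$. So $C$ is superspecial exactly when $h_p(\beta)=0$, and $q\mapsto-q$ corresponds to $\beta\mapsto1/\beta$.

Each of $V_4',D_6,D_8$ has one conjugacy class of such four-groups. Proposition \ref{prop:KM} therefore gives
\begin{align}
\label{eq:V4p}n_3(V_4')+n_3(D_6)+n_3(D_8)&=\delta_1(u-1),\\
\label{eq:Z2p}n_3(Z_2')&=\delta_1\Big(\frac{p+1}2-u-s-\big(a+\frac c2-2\big)\Big).
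\end{align}

\section{Proof of Theorem \ref{thm:D}.}

The curves with groups $G_{168},D_8,D_6,Z_9,Z_7$ are defined over $\F_p$. They have automorphisms whose types are given by the exponents $\{1,2,4\}$ mod $7$, $\{1,2,3\}$ mod $8$, $\{1,3,5\}$ mod $12$, $\{1,2,4\}$ mod $9$ and $\{1,2,3\}$ mod $7$, respectively. Lemma \ref{lem:eps}(a) gives their entries.

The curves with groups $G_{16},G_{48},G_{96}$ are the curves $y^4=f(x)$, with $f$ a separable cubic. They are classified by the $j$-invariant of $E:y^2=f(x)$, and $j=0,1728$ give $G_{48},G_{96}$. A four-group in $G_{16}$ has quotients $E$ and two curves with an automorphism of order $4$. So the Jacobian is superspecial exactly when $E$ is supersingular and $\delta_1=1$. This gives these three entries.

The entries for $Z_6,Z_3,V_4',Z_2'$ now follow from \eqref{eq:Z6}, \eqref{eq:pic}, \eqref{eq:V4p} and \eqref{eq:Z2p}. Of the rational classes in Proposition \ref{prop:S3}, exactly $s$ are products. So by (G2),
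\begin{equation}\label{eq:S3}
n_3(S_3)+n_3(S_4)+n_3(D_6)+n_3(G_{96})+n_3(G_{168})=(4-2\delta_3)s^2-s.
\end{equation}

For the other groups, call a four-group of nonsplit half-turns a \emph{Ciani group}. Let $W$ now be the group of order $24$ that acts on $\mathcal S^3$ by permutations and even numbers of sign changes. The gluing in the next lemma is due to Howe, Lepr\'evost and Poonen \cite{HLP00}.

\begin{lem}\label{lem:ciani}
The pairs $(A,V)$, with $V$ a Ciani group, correspond to the orbits of $W$ on $\mathcal S^3$, compatibly with Frobenius. Every such $A$ is a Jacobian.
\end{lem}

\begin{proof}
Let $E_1,E_2,E_3$ be the curves $E_\sigma$, for $1\ne\sigma\in V$. Then $A$ is the quotient of their product by a maximal isotropic subgroup $\Gamma$ of the $2$-torsion that meets each $E_i$ trivially. So $\Gamma$ maps onto each $E_i[2]$, with kernel of order $2$. Isotropy then gives
$$\Gamma=\langle(Q_1,Q_2,0),(0,Q_2,Q_3),(P_1,P_2,P_3)\rangle,$$
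where $Q_i,P_i$ is a basis of $E_i[2]$. The $Q_i$ are determined by $\Gamma$, and the $P_i$ are determined up to adding $Q_i$ for an even number of indices. Conversely, every such $\Gamma$ gives a pair $(A,V)$. If $A$ were a product, $V$ would preserve an elliptic factor. This factor would be one of the $E_i$, which is impossible.
\end{proof}

Note that $z_i^2$ is the modulus of $(E_i,Q_i)$.

\medskip\noindent{\bf The group $S_4$.} The normalizer of $V$ permutes the $E_i$ transitively exactly when the orbit contains a point $(z,z,z)$, and then $z$ is unique. So there are $3b$ such rational pairs. The groups $S_4$ and $G_{96}$ each have one conjugacy class of such $V$, the group $G_{168}$ has two, and the other groups have none. When $\delta_7=1$, Frobenius changes the character of $G_{168}$ on the tangent space. It therefore acts as an outer automorphism, and interchanges the two classes. Hence $n_3(S_4)=3b-\delta_1$, and \eqref{eq:S3} gives $n_3(S_3)$.

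\medskip\noindent{\bf The group $D_4$.} For $(A,\gamma,\rho)\in\mathcal Y^3$, the group $\langle\gamma^2,\rho\rangle$ is a Ciani group. Here $E_1=E_\gamma$, and $\gamma$ identifies $(E_2,Q_2)$ with $(E_3,Q_3)$. The normalization $P_3=\gamma P_2$ determines $P_1$. Conversely, with this identification, $(x_1,x_2,x_3)\mapsto(x_1,-x_3,x_2)$ preserves $\Gamma$. So the triple is classified by $(E_1,Q_1,P_1)$ and $(E_2,Q_2)$, and $r(\mathcal Y^3)=3b(a+3b)/2$ by \eqref{eq:ell}. Lemma \ref{lem:rot}(b) and Proposition \ref{prop:half} give
$$r(\X_4^3)=\frac{3b(a+3b)+ac}4.$$

For the curve $y^4=f(x)$, the quotient of $G_{16}$ by its center is $E[2]$. The classes of rotations of order $4$ correspond in this way to the orbits of $\Aut E$ on the points of order $2$. So these curves contribute $\delta_1(a+3b)/2$. By (G3), the rest is $n_3(D_4)+n_3(S_4)+n_3(D_8)+n_3(G_{168})$. This gives $n_3(D_4)$.

\medskip\noindent{\bf The group $V_4$.} If two of the $z_i^2$ are equal, we have just constructed a rotation of order $4$. If they are distinct, an element normalizing $V$ preserves each $(E_i,Q_i)$. It acts by $\pm1$ on each $E_i$ with $z_i\ne0$. An action of order $4$ on the remaining curve would change only one $P_i$, so the element lies in $\pm V$. Every group larger than $V_4$ that contains a Ciani group has order divisible by $8$, and so contains a larger normalizer. Hence $G(C)=V_4$ exactly when the $z_i^2$ are distinct.

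An orbit is determined by the set $\{z_i^2\}$ and the product $z_1z_2z_3$. If $p\equiv1$ (mod $4$), no $z_i$ lies in $\F_p$, and none of these orbits is rational. Let $p\equiv3$ (mod $4$). Among the values $z^2$, for $z\in\mathcal S$, there are the value $0$, $x=(3b-1)/2$ nonzero squares of $\F_p$, $y=(a-1)/2$ nonsquares, and $k$ conjugate pairs, where $x+y+2k=(p-3)/4$. Counting first the orbits with nonzero product and then those with product $0$, we get
$$n_3(V_4)=2\binom x3+2x\binom y2+2xk+\binom{x+y}2+k.$$
This expands to the entry in the table.

\medskip\noindent{\bf Bielliptic curves.} For a curve with a half-turn, form the bipartite graph whose vertices are the conjugacy classes of half-turns and of Ciani groups, and whose edges are the classes of pairs $\sigma\in V$. It is a single vertex for $Z_2,S_3,Z_6,V_4',D_6$. In the other cases the numbers of classes are
$$\begin{array}{|c|cccccccc|}\hline
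G&V_4&D_4&S_4&D_8&G_{16}&G_{48}&G_{96}&G_{168}\\\hline
\sigma&3&3&2&2&4&2&2&1\\
V&1&2&2&1&3&1&2&2\\
\sigma\in V&3&4&3&2&6&2&3&2\\\hline
\end{array}$$
The graph is connected, because each half-turn commutes with a central half-turn of a Sylow $2$-subgroup. So it is a tree (compare \cite{Sy98}). For a rational curve, Frobenius acts on this tree and preserves the two kinds of vertices. Its fixed part is a nonempty subtree, with Euler characteristic $1$. Therefore
\begin{equation}\label{eq:tree}
n_3^{\rm bi}=r\{(C,\sigma)\}-r\{(C,\sigma\in V)\}+r\{(C,V)\}.
\end{equation}

By Proposition \ref{prop:half}, there are $\kappa+3b\nu+ac/8$ rational pairs $(A,\sigma)$ with $\sigma$ nonsplit. If $A$ is not a Jacobian, it has a unique $\sigma$-stable elliptic factor, on which $\sigma=-1$. The complementary surface is given by a triple $(E,E',\phi)$ as in Section 3. Over $\F_p$ these triples have mass $6(b/2)^2+2(a/2)^2$. Thus
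$$r\{(C,\sigma)\}=\kappa+3b\nu+\frac{ac}8-\frac{s(a^2+3b^2)}2.$$

For the other two terms, apply Lemma \ref{lem:mass}(b) to $W$ and to the subgroup of order $8$ that preserves the first coordinate axis. The four sign changes contribute $Y=27b^3+9a^2b$, by \eqref{eq:ell}. The four elements over a transposition contribute a number $Y'$, which is the same for all three transpositions. Each of the eight elements of order $3$ contributes $3b$, since $\mathcal S\subset\F_{p^2}$. Hence
$$r\{(C,\sigma\in V)\}-r\{(C,V)\}=\frac{Y+Y'}8-\frac{Y+3Y'+24b}{24}=\frac{3b(a^2+3b^2)}4-b.$$
Now \eqref{eq:tree} gives $n_3^{\rm bi}$, and completes the proof of Theorem \ref{thm:C}.

The groups without a half-turn are $1,Z_2',Z_3,Z_7,Z_9$. So $n_3(Z_2)$ and $n_3(1)$ follow by subtraction, and Theorem \ref{thm:D} is proved. \hfill$\square$

\medskip\noindent{\bf Examples.} The formulas give the following values. The column headed $*$ is the sum of the first seven rows of the table in Theorem \ref{thm:D}.
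$$\setlength{\arraycolsep}{3.5pt}
\begin{array}{|c|cc|cc|cccccccccccc|}\hline
p&B_2&B_3&\Sigma_3&n_3&*&S_4&G_{16}&V_4'&Z_6&D_4&S_3&Z_3&Z_2'&V_4&Z_2&1\\\hline
11&28&18&17&9&3&2&0&0&0&1&2&0&0&1&0&0\\
13&4&906&11&7&2&0&0&0&0&2&2&0&0&0&1&0\\
17&8&1908&36&22&2&0&0&0&1&3&5&0&0&0&10&1\\
19&76&66&49&35&3&2&1&1&0&3&9&0&1&4&9&2\\
23&80&144&120&86&4&8&1&1&1&15&5&1&2&18&22&8\\\hline
\end{array}$$
For $p=11$, Hashimoto's value $H_3=19$ gives $T_3=18$. There are $11$ superspecial curves of genus $3$ over $\overline\F_{11}$, and only one conjugate pair is not defined over $\F_{11}$.

\begin{thebibliography}{99}
\bibitem{An24} C. Ando, The Lang--Trotter conjecture on average for genus-2 curves with Klein-4 reduced automorphism group, arXiv:2408.13695.
\bibitem{AH26} C. Ando and S. Harashita, The Lang--Trotter conjecture on average for genus-2 curves with $S_3$ reduced automorphism group, arXiv:2604.00822.
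\bibitem{BM04} J. Brillhart and P. Morton, Class numbers of quadratic fields, Hasse invariants of elliptic curves, and the supersingular polynomial, J. Number Theory 106 (2004), 79--111.
\bibitem{Br93} B. W. Brock, Superspecial curves of genera two and three, Ph.D. thesis, Princeton University, 1993.
\bibitem{Da26} H. Dang, Superspecial curves of genus two over prime fields: Frobenius types and rational $(2,2)$-kernels, arXiv:2611.23694.
\bibitem{GY00} W. T. Gan and J.-K. Yu, Group schemes and local densities, Duke Math. J. 105 (2000), 497--524.
\bibitem{Ha83} K. Hashimoto, Class numbers of positive definite ternary quaternion hermitian forms, Proc. Japan Acad. Ser. A 59 (1983), 490--493.
\bibitem{HK89} K. Hashimoto and H. Koseki, Class numbers of positive definite binary and ternary unimodular Hermitian forms, T\^ohoku Math. J. 41 (1989), 171--216.
\bibitem{HLP00} E. W. Howe, F. Lepr\'evost and B. Poonen, Large torsion subgroups of split Jacobians of curves of genus two or three, Forum Math. 12 (2000), 315--364.
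\bibitem{Ib93} T. Ibukiyama, On rational points of curves of genus 3 over finite fields, T\^ohoku Math. J. 45 (1993), 311--329.
\bibitem{Ib19} T. Ibukiyama, Quinary lattices and binary quaternion hermitian lattices, Tohoku Math. J. 71 (2019), 207--220.
\bibitem{IK94} T. Ibukiyama and T. Katsura, On the field of definition of superspecial polarized abelian varieties and type numbers, Compositio Math. 91 (1994), 37--46.
\bibitem{IKO86} T. Ibukiyama, T. Katsura and F. Oort, Supersingular curves of genus two and class numbers, Compositio Math. 57 (1986), 127--152.
\bibitem{JKP18} B. W. Jordan, A. G. Keeton, B. Poonen, E. M. Rains, N. Shepherd-Barron and J. T. Tate, Abelian varieties isogenous to a power of an elliptic curve, Compositio Math. 154 (2018), 934--959.
\bibitem{KM26} A. Karl and P. Morton, Legendre polynomials and complex multiplication, II: class numbers of quadratic fields and genus 2 supersingular polynomials, arXiv:2608.21198.
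\bibitem{KR14} S. Kudla and M. Rapoport, Special cycles on unitary Shimura varieties II: global theory, J. Reine Angew. Math. 697 (2014), 91--157.
\bibitem{LR12} R. Lercier and C. Ritzenthaler, Hyperelliptic curves and their invariants: geometric, arithmetic and algorithmic aspects, J. Algebra 372 (2012), 595--636.
\bibitem{LRRS14} R. Lercier, C. Ritzenthaler, F. Rovetta and J. Sijsling, Parametrizing the moduli space of curves and applications to smooth plane quartics over finite fields, LMS J. Comput. Math. 17, suppl. A (2014), 128--147.
\bibitem{LXY26} Y. Lin, J. Xue and C.-F. Yu, Polarized superspecial abelian varieties over $\F_p$ via hermitian lattices, arXiv:2603.03721.
\bibitem{OKH21} R. Ohashi, M. Kudo and S. Harashita, The $a$-numbers of non-hyperelliptic curves of genus 3 with cyclic automorphism group of order 6, arXiv:2111.09777.
\bibitem{OU73} F. Oort and K. Ueno, Principally polarized abelian varieties of dimension two or three are Jacobian varieties, J. Fac. Sci. Univ. Tokyo Sect. IA 20 (1973), 377--381.
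\bibitem{Sy98} P. Symonds, The orbit space of the $p$-subgroup complex is contractible, Comment. Math. Helv. 73 (1998), 400--405.
\bibitem{Vo21} J. Voight, Quaternion Algebras, Graduate Texts in Mathematics 288, Springer, 2021.
\bibitem{XY20} J. Xue and C.-F. Yu, Polarized superspecial simple abelian surfaces with real Weil numbers, arXiv:2009.02729.
\end{thebibliography}

\end{document}
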